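\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Gal}{Gal}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{On rank-finiteness for modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that rank-finiteness fails for unitary modular symbols. There are infinitely many fusion rings of rank $9$ with a symmetric unitary $S$-matrix and a diagonal unitary $T$-matrix that satisfy the Verlinde formula and the modular relations. All the matrices are defined over $\Q(e^{\pi i/4})$, and seven of the nine twists are fourth roots of unity. In the other direction, suppose that all twists are roots of unity and that the quantum dimensions lie in a quadratic field. We then bound the total quantum order explicitly by the rank and the order of the Galois conjugate. Rank-finiteness for general symbols with twists of finite order is not settled here.
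\end{abstract}

\maketitle

\section{Introduction}

A modular tensor category (MTC) determines a symmetric matrix $S$ and a diagonal matrix $T$. The two matrices give a projective unitary representation of $\mathrm{SL}(2,\Z)$, and $S$ recovers the fusion rules through the Verlinde formula. A pair of matrices with these properties is called a modular symbol \cite{RSW}, whether or not it comes from a category. When $T$ has finite order, one obtains essentially the modular data of T.~Gannon \cite{Ga}. The classification of such pairs by rank, under various axioms, has been pursued in \cite{Eh,Ga,Cu,RSW}.

P.~Bruillard, S.-H.~Ng, E.~Rowell and Z.~Wang proved that there are finitely many MTCs of each rank \cite{BNRW}, and B.~Li has recently given an explicit bound \cite{Li}. Both proofs use facts about the category, above all the Cauchy theorem, which compares the primes dividing the dimension with those dividing the order of $T$. In small rank nothing of this kind is needed. The unitary modular symbols of rank $\leq 4$ have only finitely many fusion rules, even if the twists are arbitrary complex numbers of modulus one \cite[Theorems 3.1, 3.2, 4.1]{RSW}. For example, each of the rings $X^2=1+mX$ has a symmetric unitary $S$-matrix, but a unitary $T$-matrix exists only for $m\leq 1$. The problem we consider is whether rank-finiteness follows from the axioms on $(S,T)$ in every rank.

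Our main result is that it does not.

\begin{theorem}\label{main}
There are infinitely many unitary modular symbols of rank $9$ with pairwise non-isomorphic fusion rules. Their matrices $S,T$ have entries in $\Q(e^{\pi i/4})$, and all their Galois conjugates are unitary matrices.
\end{theorem}

The symbols are indexed by the solutions of the Pell equation $b^2-2a^2=1$. Apart from the first member, each has two twists of infinite order. The total quantum order $D$ tends to infinity along the family, while its Galois conjugate tends to $2$. Our second result shows that this behavior is impossible, in any rank, for twists of finite order.

\begin{theorem}\label{bound}
Let $(S,T)$ be a unitary modular symbol of rank $r$ whose twists are roots of unity. Suppose that the quantum dimensions $d_j$ lie in a real quadratic field, with conjugation $x\mapsto x'$. Put $D=(\sum_j d_j^2)^{1/2}$ and $D'=(\sum_j d_j'^{\,2})^{1/2}$. Then
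\[
D\leq (2rD')^{3^r}.
\]
\end{theorem}

Theorem \ref{main} settles the finiteness problem for modular symbols. For Gannon's narrower class we fall short of an answer, since Theorem \ref{bound} does not bound $D'$.

The construction starts from a family of rank $3$ matrices found in \cite[proof of Theorem 3.2]{RSW}. It is shown there that, with one exception, these admit no unitary $T$. We adjoin a fermion and three labels fixed by it, following the block form of the modular matrices of a spin modular category \cite{BGH}. Fermionic versions of the rank $3$ family also occur in the classification of super-modular categories of rank $6$ \cite{BGN}. The new point is that the three additional labels can be coupled to the rest by a constant matrix. The modular relation then becomes a single diagonalization, and integrality becomes the Pell equation. Theorem \ref{bound} combines the Galois action on the columns of $S$ \cite{dBG,CG} with Landau's argument on sums of unit fractions \cite{La}, which was applied to integral MTCs in \cite{BR}.

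Section \ref{symbols} contains the definitions and a Galois twisted Gauss sum. In Section \ref{rank9} we construct the family and list its data. Theorem \ref{bound} is proved in Section \ref{finiteorder}, and Section \ref{questions} records what remains open.

\section{Galois theory of modular symbols}\label{symbols}

\begin{definition}\label{def}
A \emph{unitary modular symbol} of rank $r$ is a pair of complex matrices $S=(s_{jk})$ and $T=\Diag(\theta_j)$, indexed by $0,\dots,r-1$, such that:
\begin{enumerate}
\item $S$ is symmetric and unitary, $s_{0j}>0$ for all $j$, and $S^2$ is a permutation matrix fixing the label $0$;
\item $\theta_0=1$, $|\theta_j|=1$ for all $j$, and $T$ commutes with $S^2$;
\item $(ST)^3=\xi S^2$ for some scalar $\xi$;
\item the numbers
\begin{equation}\label{verlinde}
n_{j,k}^{l}=\sum_{m}\frac{s_{jm}s_{km}\overline{s_{lm}}}{s_{0m}}
\end{equation}
are non-negative integers.
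\end{enumerate}
\end{definition}

This is \cite[Definition 2.1]{RSW}, with the sign of $S$ chosen so that $s_{00}>0$. The $\theta_j$ are the \emph{twists}, the $d_j=s_{0j}/s_{00}$ are the \emph{quantum dimensions}, and $D=1/s_{00}$ is the \emph{total quantum order}. We have $D^2=\sum_j d_j^2$ and $|\xi|=1$. Condition (3) is equivalent to
\begin{equation}\label{twist}
STS=\xi\,T^{-1}ST^{-1}.
\end{equation}
The $(0,0)$ entry of this equation gives $\xi=D^{-1}\sum_j\theta_jd_j^2$.

The integers \eqref{verlinde} are the structure constants of a commutative ring with basis $X_0=1,X_1,\dots,X_{r-1}$, the \emph{fusion ring}. By \eqref{verlinde}, the matrix $S$ diagonalizes its multiplication. So its homomorphisms to $\C$ are exactly the $r$ maps
\[
\chi_k(X_j)=s_{jk}/s_{0k}.
\]
Their values are eigenvalues of integer matrices, hence algebraic integers. The values $\chi_0(X_j)=d_j$ are positive, so they are the Frobenius--Perron dimensions. In particular the fusion rules determine $D$.

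\begin{lemma}\label{gauss}
Let $(S,T)$ be a unitary modular symbol.
\begin{enumerate}
\item For each $k$, the number $f_k=D^2/d_k^2$ equals $\sum_j|\chi_k(X_j)|^2$ and is an algebraic integer.
\item For every automorphism $\sigma$ of $\overline{\Q}$,
\[
\Big|\sum_j\theta_j\,d_j\,\sigma(d_j)\Big|=D.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Column $k$ of $S$ has length one, so $\sum_j|\chi_k(X_j)|^2=s_{0k}^{-2}=f_k$. This gives (1).

The map $\sigma\circ\chi_0$ is a homomorphism of the fusion ring, so it equals $\chi_z$ for some label $z$. Thus $s_{jz}=s_{0z}\sigma(d_j)$ for all $j$. The $(0,z)$ entry of \eqref{twist} now reads
\[
\sum_j\frac{d_j}{D}\,\theta_j\,s_{0z}\,\sigma(d_j)=\xi\,\theta_z^{-1}s_{0z}.
\]
Dividing by $s_{0z}$ and taking absolute values gives (2).
\end{proof}

\section{An infinite family of rank 9}\label{rank9}

Fix an integer $n\geq 0$, and define integers $a\geq 0$ and $b\geq 1$ by
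\[
\varphi=b+a\sqrt2=(3+2\sqrt2)^n.
\]
Then $b^2-2a^2=1$, and
\begin{equation}\label{pell}
\varphi+\varphi^{-1}=2b,\qquad \varphi-\varphi^{-1}=2\sqrt2\,a.
\end{equation}
Put $c=a\sqrt2/b$ and $s=1/b$, so that $c^2+s^2=1$. Let
\[
A=\frac{1}{2b\varphi}
\begin{pmatrix}
1&\varphi^2&\sqrt2\varphi\\
\varphi^2&1&-\sqrt2\varphi\\
\sqrt2\varphi&-\sqrt2\varphi&\varphi^2-1
\end{pmatrix}
=\frac12
\begin{pmatrix}
1-c&1+c&\sqrt2 s\\
1+c&1-c&-\sqrt2 s\\
\sqrt2 s&-\sqrt2 s&2c
\end{pmatrix}.
\]
This is the member $\alpha=2a$ of the rank $3$ family of \cite{RSW}. Let $B$ be the matrix $A$ for $n=0$:
\[
B=\frac12
\begin{pmatrix}
1&1&\sqrt2\\
1&1&-\sqrt2\\
\sqrt2&-\sqrt2&0
\end{pmatrix}.
\]
Both matrices are real and symmetric, and $c^2+s^2=1$ gives $A^2=B^2=I$. We will use the following product several times:
\begin{equation}\label{conj}
B\,\Diag(p,q,w)\,B=\frac14
\begin{pmatrix}
p+q+2w&p+q-2w&\sqrt2(p-q)\\
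p+q-2w&p+q+2w&\sqrt2(p-q)\\
\sqrt2(p-q)&\sqrt2(p-q)&2(p+q)
\end{pmatrix}.
\end{equation}

Let $\omega=-c+is$, a number of modulus one. Define the $9\times 9$ matrices
\begin{equation}\label{S}
S=
\begin{pmatrix}
\frac12A&\frac12A&\frac1{\sqrt2}B\\[4pt]
\frac12A&\frac12A&-\frac1{\sqrt2}B\\[4pt]
\frac1{\sqrt2}B&-\frac1{\sqrt2}B&0
\end{pmatrix}
\end{equation}
and
\begin{equation}\label{T}
T=\Diag(1,-1,i,\;-1,1,-i,\;\overline\omega,\omega,1).
\end{equation}
The labels will be called, in order,
\[
1,X,Y,\qquad \psi,\psi X,\psi Y,\qquad P,Q,R.
\]
We call the first six labels \emph{even} and the last three \emph{odd}. The matrix $S$ is real and symmetric, and its first row is positive. Block multiplication, using $A^2=B^2=I$, gives $S^2=I$. Hence conditions (1) and (2) of Definition \ref{def} hold.

\subsection{The modular relation}

We first describe all diagonal matrices compatible with $S$.

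\begin{prop}\label{blocks}
Let $t,u,\rho$ be invertible diagonal $3\times3$ matrices, and let $\xi\neq 0$. The matrices $S$ and $\Diag(t,u,\rho)$ satisfy \eqref{twist} if and only if
\begin{equation}\label{reduced}
u=-t\qquad\text{and}\qquad tAt=\xi\,B\rho^{-1}B.
\end{equation}
For the matrix \eqref{T}, these equations hold with $\xi=1$.
\end{prop}

\begin{proof}
The $(3,3)$ block of \eqref{twist} is $\frac12B(t+u)B=0$, which says that $u=-t$. Assume this. The two sides of \eqref{twist} are then
\[
\begin{pmatrix}
L&-L&M\\ -L&L&M\\ M^{\top}&M^{\top}&0
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
L_1&-L_1&M_1\\ -L_1&L_1&M_1\\ M_1^{\top}&M_1^{\top}&0
\end{pmatrix},
\]
where
\begin{align*}
L&=\tfrac12B\rho B, & L_1&=\tfrac{\xi}{2}\,t^{-1}At^{-1},\\
M&=\tfrac1{\sqrt2}AtB, & M_1&=\tfrac{\xi}{\sqrt2}\,t^{-1}B\rho^{-1}.
\end{align*}
Inverting the equation $L=L_1$ turns it into the second equation of \eqref{reduced}. Multiplying $M=M_1$ by $t$ on the left and by $B$ on the right does the same. This proves the equivalence.

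For \eqref{T} we have $t=\Diag(1,-1,i)$, $u=-t$ and $\rho^{-1}=\Diag(\omega,\overline\omega,1)$. Since $\omega+\overline\omega=-2c$ and $\omega-\overline\omega=2is$, formula \eqref{conj} gives
\[
B\rho^{-1}B=\frac12
\begin{pmatrix}
1-c&-1-c&\sqrt2\,is\\
-1-c&1-c&\sqrt2\,is\\
\sqrt2\,is&\sqrt2\,is&-2c
\end{pmatrix}
=tAt.\qedhere
\]
\end{proof}

\subsection{The fusion rules}

\begin{prop}\label{fusion}
The Verlinde coefficients of \eqref{S} are non-negative integers.
\end{prop}

\begin{proof}
Since $S$ is real, the coefficient \eqref{verlinde} is symmetric in its three labels. We write it as $n_{j,k,l}$.

We begin with the Verlinde coefficients $n^A_{x,y,z}$ of the $3\times 3$ matrix $A$, whose rows we label $1,X,Y$. Dividing each column of $A$ by its first entry, we find the following values of the pair $(X,Y)$:
\begin{equation}\label{chars}
(\varphi^2,\sqrt2\varphi),\qquad(\varphi^{-2},-\sqrt2\varphi^{-1}),\qquad(-1,2a).
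\end{equation}
Each of these pairs satisfies
\begin{equation}\label{rank3}
\begin{aligned}
X^2&=1+8a^2X+4aY,\\
XY&=4aX+Y,\\
Y^2&=1+X+2aY.
\end{aligned}
\end{equation}
For the third pair this is immediate. For the first it follows from \eqref{pell}, and the second is the Galois conjugate of the first. As $A$ is orthogonal, the $n^A_{x,y,z}$ are the coefficients in \eqref{rank3}. The coefficients $n^B_{x,y,z}$ of $B$ are obtained by setting $a=0$. Thus
\begin{equation}\label{parity}
n^A_{x,y,z}\geq n^B_{x,y,z}\geq0,\qquad n^A_{x,y,z}\equiv n^B_{x,y,z}\pmod 2.
\end{equation}

We now distinguish cases by the number of odd labels among $j,k,l$.

\medskip
\noindent\textbf{Case 1.} No label is odd.

Write the labels as $\psi^{e}x,\psi^{f}y,\psi^{g}z$, with $x,y,z\in\{1,X,Y\}$ and $e,f,g\in\{0,1\}$. The six even values of $m$ contribute $\frac12n^A_{x,y,z}$ to \eqref{verlinde}. The three odd values contribute $\frac12(-1)^{e+f+g}n^B_{x,y,z}$. So
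\[
n_{j,k,l}=\tfrac12\big(n^A_{x,y,z}+(-1)^{e+f+g}\,n^B_{x,y,z}\big),
\]
which is a non-negative integer by \eqref{parity}.

\medskip
\noindent\textbf{Case 2.} One or three labels are odd.

The terms of \eqref{verlinde} with $m$ odd vanish, because the $(3,3)$ block of $S$ is zero. Replacing $m\in\{1,X,Y\}$ by $\psi m$ changes the sign of $s_{jm}$ for odd $j$ and preserves it for even $j$. Hence the remaining terms cancel in pairs, and $n_{j,k,l}=0$.

\medskip
\noindent\textbf{Case 3.} Exactly two labels are odd.

Let $j=\psi^ex$, and let $k,l$ be odd. Again only even $m$ contribute, and now $m$ and $\psi m$ contribute equally. We obtain
\[
n_{j,k,l}=(B\Lambda_xB)_{kl},
\]
where $\Lambda_x$ is the diagonal matrix of the three values of $x$ in \eqref{chars}. For $x=1$ the matrix $B\Lambda_xB$ is the identity. For $x=X$ we apply \eqref{conj} with
\[
p+q=8a^2+2,\qquad p-q=4\sqrt2\,ab,\qquad w=-1.
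\]
For $x=Y$ we apply it with
\[
p+q=4a,\qquad p-q=2\sqrt2\,b,\qquad w=2a.
\]
The results are
\begin{equation}\label{nim}
\begin{pmatrix}
2a^2&2a^2+1&2ab\\
2a^2+1&2a^2&2ab\\
2ab&2ab&4a^2+1
\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}
2a&0&b\\
0&2a&b\\
b&b&2a
\end{pmatrix},
\end{equation}
respectively. All the entries are non-negative integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{blocks} and \ref{fusion}, the matrices \eqref{S} and \eqref{T} form a unitary modular symbol for each $n\geq0$. Its total quantum order $D=4b\varphi$ increases strictly with $n$. Since the fusion rules determine $D$, they are pairwise non-isomorphic.

The entries of $S$ and $T$ lie in $\Q(\sqrt2,i)=\Q(e^{\pi i/4})$. Every automorphism of this field commutes with complex conjugation, and so takes unitary matrices to unitary matrices.
\end{proof}

\subsection{Explicit data}

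We collect the data of the $n$th symbol.

\medskip
\noindent Labels: $1,X,Y,\psi,\psi X,\psi Y,P,Q,R$, all self-dual.

\noindent Quantum dimensions:
\[
1,\ \varphi^2,\ \sqrt2\varphi,\quad 1,\ \varphi^2,\ \sqrt2\varphi,\quad \sqrt2\,b\varphi,\ \sqrt2\,b\varphi,\ 2b\varphi.
\]

\noindent Twists: as in \eqref{T}, with $\omega=(i-a\sqrt2)/b$.

\noindent Total quantum order: $D=2(1+\varphi^2)$, with conjugate $D'=2(1+\varphi^{-2})$.

\noindent Fusion rules of the even labels: $\psi^2=1$ and
\begin{align*}
X^2&=1+(1+\psi)(4a^2X+2aY),\\
XY&=Y+2a(1+\psi)X,\\
Y^2&=1+X+a(1+\psi)Y.
\end{align*}

\noindent Action on $P,Q,R$: the label $\psi$ acts trivially, and $X,Y$ act by the matrices \eqref{nim}. The products of two odd labels follow from the symmetry of $n_{j,k,l}$.

\medskip
The first values of $(a,b)$ are $(0,1)$, $(2,3)$, $(12,17)$ and $(70,99)$. For $n=0$ the fusion rules are those of a product of two Ising theories. None of the later matrices $S$ comes from a category.

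\begin{prop}\label{noroot}
Let $n\geq1$. No diagonal matrix of finite order forms a modular symbol with \eqref{S}. In particular, \eqref{S} is not the $S$-matrix of an MTC.
\end{prop}

\begin{proof}
Let $\Diag(t,u,\rho)$ be any unitary diagonal matrix satisfying \eqref{twist}, and write $\rho=\Diag(\theta_P,\theta_Q,\theta_R)$. Take absolute values in the $(3,3)$ entry of the second equation of \eqref{reduced}. By \eqref{conj}, we get
\[
|\theta_P+\theta_Q|^2=4c^2=4-\frac{4}{b^2}.
\]
If $\theta_P$ and $\theta_Q$ were roots of unity, the left side would be an algebraic integer. The right side is not one, since $b\geq3$. The last assertion follows from Vafa's theorem that the twists of an MTC are roots of unity \cite{Va}.
\end{proof}

\section{Twists of finite order}\label{finiteorder}

When the dimensions are quadratic, the coefficients $d_j\sigma(d_j)$ in Lemma \ref{gauss} are rational integers. This allows Landau's argument to be applied to that sum.

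\begin{proof}[Proof of Theorem \ref{bound}]
Let $K$ be the quadratic field. By Lemma \ref{gauss}(1), the norms
\[
m_j=f_jf_j'=\frac{(DD')^2}{(d_jd_j')^2}
\]
are positive integers. Put
\[
x_j=\frac{d_jd_j'}{DD'}=\pm\frac{1}{\sqrt{m_j}},\qquad g=\sum_jx_j\theta_j.
\]
The Cauchy--Schwarz inequality gives $\sum_j|x_j|\leq1$, and Lemma \ref{gauss}(2) gives $g\overline g=1/D'^{\,2}$. Also $D'\geq1$, since $d_0=1$.

Let $E$ be the field generated over $K$ by the $\theta_j$ and the $\sqrt{m_j}$. It is a finite abelian extension of $\Q$. Let $G=\Gal(E/\Q)$, and let $H=\Gal(E/K)$, a subgroup of index $2$. Every $\tau\in G$ satisfies $|\tau(x_j\theta_j)|=|x_j|$. It also commutes with complex conjugation, so
\begin{equation}\label{small}
|\tau(g)|^2=\tau\big(1/D'^{\,2}\big)=1/D^2\qquad\text{for }\tau\notin H.
\end{equation}

Renumber the labels as $1,\dots,r$ so that $m_1\leq\dots\leq m_r$. For $0\leq k\leq r$, put
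\[
g_k=\sum_{j\leq k}x_j\theta_j,\qquad e_k=\sum_{j>k}|x_j|,\qquad M_k=m_1\cdots m_k,
\]
with $M_0=1$. We claim that
\begin{equation}\label{claim}
D\geq2M_k\quad\Longrightarrow\quad e_k\geq\frac{1}{2D'M_k}.
\end{equation}

If $g_k=0$, then $e_k\geq|g|=1/D'$, and the claim holds. Otherwise $\sqrt{M_k}\,g_k$ is a non-zero algebraic integer, so its norm from $E$ to $\Q$ has absolute value at least $1$. For $\tau\in H$ we have $|\tau(g_k)|\leq1$. For $\tau\notin H$ we have $|\tau(g_k)|\leq D^{-1}+e_k$ by \eqref{small}. Hence
\[
1\leq M_k^{|G|/2}\,\big(D^{-1}+e_k\big)^{|G|/2}.
\]
If $D\geq 2M_k$, this gives $e_k\geq M_k^{-1}-D^{-1}\geq 1/(2M_k)$. As $D'\geq 1$, the claim follows.

Put $C=2rD'$. Since $e_r=0$, the claim shows that $D<2M_r$. Let $\ell$ be the least index with $D<2M_\ell$. For $k<\ell$, the claim and the ordering of the $m_j$ give
\[
\frac{r}{\sqrt{m_{k+1}}}\geq e_k\geq\frac{1}{2D'M_k}.
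\]
Thus $m_{k+1}\leq(CM_k)^2$, that is, $CM_{k+1}\leq(CM_k)^3$. By induction $CM_\ell\leq C^{3^\ell}$, and therefore
\[
D<2M_\ell\leq CM_\ell\leq C^{3^r}.\qedhere
\]
\end{proof}

\begin{cor}\label{discrete}
Fix $r$ and a real number $M$. The symbols of rank $r$ that satisfy the hypotheses of Theorem \ref{bound} and have $D'\leq M$ involve only finitely many matrices $S$.
\end{cor}

\begin{proof}
By Theorem \ref{bound}, $D$ is bounded. Frobenius--Perron dimensions are at least $1$, so $n_{j,k}^l\leq d_jd_k\leq D^2$. Hence there are finitely many fusion rules. They determine the homomorphisms $\chi_k$ up to order. These in turn determine $S$, since $s_{jk}=\chi_k(X_j)f_k^{-1/2}$ and $f_k=\sum_j|\chi_k(X_j)|^2$.
\end{proof}

\begin{remark}
The hypothesis on the twists cannot be dropped from Theorem \ref{bound} or Corollary \ref{discrete}: in the family of Section \ref{rank9} we have $D\to\infty$ and $D'\to2$. In that family the even labels cancel in the sum $g$, which becomes
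\[
g=\tfrac12-\tfrac14(\omega+\overline\omega)=\tfrac12(1+c).
\]
The proof breaks down because $\omega$ is not an algebraic integer for $n\geq 1$, although all its conjugates have modulus one.
\end{remark}

\section{Questions}\label{questions}

\begin{question}
Are there finitely many fusion rules of unitary modular symbols of a given rank when all twists are roots of unity?
\end{question}

By Corollary \ref{discrete}, a counterexample with quadratic dimensions must have both $D$ and $D'$ tending to infinity.

\begin{question}
What is the least rank in which unitary modular symbols have infinitely many fusion rules?
\end{question}

It is at least $5$ by \cite{RSW}, and at most $9$ by Theorem \ref{main}.

Finally, it is not known whether the global dimensions of spherical fusion categories form a discrete set \cite{Os,Sc}. Applying $\sqrt2\mapsto-\sqrt2$ to the family of Section \ref{rank9} gives modular symbols in the general sense of \cite{RSW}, where the $d_j$ may be negative. Their global dimensions $4(1+\varphi^{-2})^2$ decrease to $4$. So discreteness fails for modular symbols, and a proof of it for MTCs must use more than the Verlinde formula and the unitary action of the modular group.

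\begin{thebibliography}{BNRW}

\bibitem[BGH]{BGH} P.~Bruillard, C.~Galindo, T.~Hagge, S.-H.~Ng, J.~Plavnik, E.~Rowell and Z.~Wang, \emph{Fermionic modular categories and the 16-fold way}, J. Math. Phys. 58 (2017), 041704.

\bibitem[BGN]{BGN} P.~Bruillard, C.~Galindo, S.-H.~Ng, J.~Plavnik, E.~Rowell and Z.~Wang, \emph{Classification of super-modular categories by rank}, Algebr. Represent. Theory 23 (2020), 795--809.

\bibitem[BNRW]{BNRW} P.~Bruillard, S.-H.~Ng, E.~Rowell and Z.~Wang, \emph{Rank-finiteness for modular categories}, J. Amer. Math. Soc. 29 (2016), 857--881.

\bibitem[BR]{BR} P.~Bruillard and E.~Rowell, \emph{Modular categories, integrality and Egyptian fractions}, Proc. Amer. Math. Soc. 140 (2012), 1141--1150.

\bibitem[CG]{CG} A.~Coste and T.~Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B 323 (1994), 316--321.

\bibitem[Cu]{Cu} M.~Cuntz, \emph{Integral modular data and congruences}, J. Algebraic Combin. 29 (2009), 357--387.

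\bibitem[dBG]{dBG} J.~de Boer and J.~Goeree, \emph{Markov traces and $\mathrm{II}_1$ factors in conformal field theory}, Comm. Math. Phys. 139 (1991), 267--304.

\bibitem[Eh]{Eh} W.~Eholzer, \emph{On the classification of modular fusion algebras}, Comm. Math. Phys. 172 (1995), 623--659.

\bibitem[Ga]{Ga} T.~Gannon, \emph{Modular data: the algebraic combinatorics of conformal field theory}, J. Algebraic Combin. 22 (2005), 211--250.

\bibitem[La]{La} E.~Landau, \emph{\"Uber die Klassenzahl der bin\"aren quadratischen Formen von negativer Discriminante}, Math. Ann. 56 (1903), 671--676.

\bibitem[Li]{Li} B.~Li, \emph{Dimension bounds for modular fusion categories}, arXiv:2612.33047.

\bibitem[Os]{Os} V.~Ostrik, \emph{Remarks on global dimensions of fusion categories}, Contemp. Math. 728, Amer. Math. Soc., 2019.

\bibitem[RSW]{RSW} E.~Rowell, R.~Stong and Z.~Wang, \emph{On classification of modular tensor categories}, Comm. Math. Phys. 292 (2009), 343--389.

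\bibitem[Sc]{Sc} A.~Schopieray, \emph{The dimension block of a spherical fusion category}, arXiv:2609.35287.

\bibitem[Va]{Va} C.~Vafa, \emph{Toward classification of conformal theories}, Phys. Lett. B 206 (1988), 421--426.

\end{thebibliography}

\end{document}
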